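# NORMAL CLOSURES OF FIELDS OF BOUNDED ROOT DISCRIMINANT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for every prime $p$, the maximal pro-$p$ extension of $\mathbb Q$ is the normal closure of a field of bounded root discriminant. For $p=2$ this is the field of constructible numbers. By contrast, no such normal closure contains all $S_3$-extensions of $\mathbb Q$. More generally, take a class of finite groups which is closed under subgroups and quotients and involves finitely many primes. We prove that the extensions of $\mathbb Q$ with group in this class lie in a single such normal closure if and only if all the groups are nilpotent. It follows that the Galois–Lehmer conjecture of Jha and Thangadurai includes a height bound for all $p$-extensions, with no condition on their ramification.

## Introduction

For a number field $E$ of degree $n$, let $\operatorname{rd}_E=|\operatorname{disc}_E|^{1/n}$ be its root discriminant. Call a subfield of $\overline{\mathbb Q}$ *good* if the root discriminants of its finite subfields are bounded. Good fields of infinite degree exist by the theorem of Golod and Shafarevich [GS].

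For Galois extensions of $\mathbb Q$, goodness is a severe restriction. A ramified prime $q$ contributes at least $\sqrt q$ to the root discriminant, so only finitely many primes ramify. The higher ramification groups must also vanish from some index on, by a theorem of Hajir and Maire [HM, Theorem 4.4]. A field which is not Galois has more freedom, since it can ramify at a small proportion of the places above each prime. This was used for function fields by Duursma, Poonen and Zieve [DPZ].

How large, then, can the normal closure of a good field be? Jha and Thangadurai [JT, Theorem E] recently constructed a good field, unramified outside a finite set, whose normal closure contains $3^{1/3^j}$ for all $j$. Following work of Chen (see [JT, §1.9]), they study heights in such normal closures and formulate a "Galois–Lehmer conjecture" for them. Their example is the closest earlier result known to us. We have not seen the general question posed in print, but its answer determines the scope of that conjecture.

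We prove that the maximal pro-$p$ extension $\mathbb Q(p)$ of $\mathbb Q$, with no restriction on ramification, is the normal closure of a good field (Theorem 6.2). We also find an obstruction: inertia at a large prime cannot act without fixed points on a normal subgroup (Theorem 7.2). Together these give the following classification (Theorem 7.3). *Let $\mathcal C$ be a class of finite groups, closed under subgroups and quotients, whose orders involve only finitely many primes. The compositum of all Galois extensions of $\mathbb Q$ with group in $\mathcal C$ lies in the normal closure of a good field if and only if every group in $\mathcal C$ is nilpotent.*

The construction starts from a tame tower $L$ with no cohomology, of the kind found by Labute [L] and Schmidt [Sch]. Over $L$, a $p$-extension can be broken into pieces, each ramified at a small proportion of places. We then conjugate the pieces so that all their ramification falls into one small set. The number of pieces is large, and a bound for wild ramification in terms of the degree of their compositum would be useless. We bound instead the depth of ramification, which is preserved by composita and controls the discriminant, as in [HM]. The obstruction comes from Bochert's classical commutator argument.

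All results are unconditional. We do not settle the Galois–Lehmer conjecture itself, nor the case of nilpotent groups involving infinitely many primes.

Sections 1 and 2 fix notation and recall facts about discriminants. The tower $L$ is built in section 3. Sections 4 and 5 show how to break up an extension and how to move the pieces, and section 6 completes the construction. Section 7 contains the obstruction and the classification, and section 8 the application to heights.

**Part 1. Preliminaries**

## 1. The setup

Let $p$ be a prime. A $p$-extension is a Galois extension with pro-$p$ group. In sections 1 to 6 we use the following notation.

- $K=\mathbb Q$ if $p$ is odd, and $K=\mathbb Q(i)$ if $p=2$. In both cases $\mathbb Q(p)$ is the maximal $p$-extension of $K$.
- $\mathfrak p$ is the unique prime of $K$ above $p$. Its norm is $p$.
- $S$ is a finite set of primes of $K$ not containing $\mathfrak p$, to be chosen in section 3, and $Y=\operatorname{Spec}\mathcal O_K-S$.
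- $L$ is the maximal $p$-extension of $K$ unramified outside $S$, and $G=\operatorname{Gal}(L/K)$.
- For a prime $v\notin S$, $\Omega_v$ is the profinite space of places of $L$ above $v$, and $\mu$ is its $G$-invariant probability measure. For a finite set $T$ of such primes, $\Omega_T=\bigsqcup_{v\in T}\Omega_v$.
- A *region* is an open and closed subset of some $\Omega_T$. Equivalently, it is the set of places above finitely many primes, not over $S$, of a finite layer of $L/K$.
- For a region $B$, $L_B\subseteq\mathbb Q(p)$ is the maximal $p$-extension of $L$ unramified outside $S$ and $B$.
- $Y_B$ is the normalization of $Y$ in $L_B$, with the points above $B$ removed.
- $H^i(\,\cdot\,)$ is étale or Galois cohomology with coefficients in $\mathbb F_p$.

Note that $L_\emptyset=L$, and that $\sigma L_B=L_{\sigma B}$ for $\sigma\in\operatorname{Gal}(\mathbb Q(p)/K)$.

## 2. Depth and discriminants

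Let $v$ be a prime of $K$. For a finite extension $E/K_v$, let $d(E)$ be the valuation of the different of $E/K_v$, normalized so that a uniformizer of $K_v$ has valuation $1$.

**Definition 2.1.** An algebraic extension of $K_v$ has *depth at most $\nu$* if it is fixed by the ramification group $\operatorname{Gal}(\overline K_v/K_v)^\nu$ in the upper numbering.

This property passes to subfields, conjugates and composita.

**Proposition 2.2.** *Let $E,E'$ be finite extensions of $K_v$.*

(1) *We have $d(E)\le d(EE')\le d(E)+d(E')$. If $E/K_v$ is tame, then $d(E)<1$.*

(2) *If $E$ has depth at most $\nu$, then $d(E)\le\nu+1$.*

(3) *A Galois extension of degree at most $c$ of an unramified algebraic extension of $K_{\mathfrak p}$ has depth at most $2c+1$.*

*Proof.* 1) Write $\mathcal O_E=\mathcal O_v[\alpha]$, and let $f$ be the minimal polynomial of $\alpha$ over $K_v$. The different of $EE'/E'$ divides $f'(\alpha)$, which generates the different of $E/K_v$. Transitivity of the different gives both inequalities. In the tame case $d(E)=1-1/e$.

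2) This is the local estimate in [HM, Theorem 4.2]. We may assume that $E/K_v$ is Galois, with group $D$. Hilbert's formula then reads
$$d(E)=\int_{-1}^\infty\bigl(1-|D^u|^{-1}\bigr)\,du\le \nu+1.$$

3) We may assume that the unramified extension is finite. Passing to it does not change the upper ramification groups of positive index. The top field has absolute ramification index $e\le 2c$, and its lower ramification groups $D_u$ vanish for $u>e/(p-1)$ [Se, IV §2, Exercise 3]. Finally, $D^u\subseteq D_u$. □

The $K$-embeddings $\iota:\mathbb Q(p)\to\overline K_v$ form a torsor under $\operatorname{Gal}(\mathbb Q(p)/K)$, so they carry a Haar probability measure. The place of $L$ induced by $\iota$ has distribution $\mu$ when $v\notin S$.

**Definition 2.3.** For a finite extension $E/K$ inside $\mathbb Q(p)$, put
$$d_v(E)=\int d\bigl(\iota(E)K_v\bigr)\,d\iota,\qquad \operatorname{ex}(E)=\sum_{v\notin S}d_v(E)\log Nv .$$
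We call $\operatorname{ex}(E)$ the *excess* of $E$.

By Proposition 2.2, the excess is monotone, and it is subadditive under composita. The exponent of $v$ in the discriminant of $E/K$ is $[E:K]\,d_v(E)$. Since $E/K$ is tame at $S$, we get
$$\operatorname{rd}_E\le \operatorname{rd}_K\Bigl(e^{\operatorname{ex}(E)}\prod_{v\in S}Nv\Bigr)^{1/[K:\mathbb Q]}.\tag{1}$$

**Part 2. Good fields with large normal closure**

## 3. A tame tower without cohomology

We use the following criterion. For odd $p$ it is Schmidt's form [Sch] of a theorem of Labute [L]. For $p=2$ it is due to Labute and Mináč [LM] and to Forré [F].

**Theorem 3.1.** *Let $\Gamma$ be a finitely generated pro-$p$ group with $H^2(\Gamma)\ne0$. Suppose that $H^1(\Gamma)=U\oplus V$, and that the cup product vanishes on $V\otimes V$ and maps $U\otimes V$ onto $H^2(\Gamma)$. Then $\Gamma$ has cohomological dimension $2$.*

**Lemma 3.2.** *Suppose that $S\neq\emptyset$ and that $\mathcal O_K^\times/p\to\prod_{v\in S}\mathcal O_v^\times/p$ is injective. Then $H^i(Y)=0$ for $i\ge3$, and $H^2(Y)$ injects into $\bigoplus_{v\in S}H^2(K_v)$. If $p=2$, the local invariants of a class in $H^2(Y)$ have sum zero.*

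*Proof.* Put $X=\operatorname{Spec}\mathcal O_K$. Since $K$ has class number one, Artin–Verdier duality [Mi, II §3] identifies $H^2(X)$ with $\operatorname{Hom}(\mathcal O_K^\times,\mathbb F_p)$ and $H^3(X)$ with the dual of $\mu_p(K)$. The higher groups vanish. Excision gives $H^i(Y)=0$ for $i\geq4$, and an exact sequence
$$\bigoplus_{v\in S}\operatorname{Hom}(\mathcal O_v^\times,\mathbb F_p)\to H^2(X)\to H^2(Y)\to\bigoplus_{v\in S}H^2(K_v)\to H^3(X)\to H^3(Y)\to0 .$$
The first map is onto by hypothesis. For odd $p$ we have $H^3(X)=0$. For $p=2$ the map to $H^3(X)=\mathbb F_2$ is the sum of the invariants. □

**Proposition 3.3.** *The set $S$ can be chosen so that the following hold.*

(1) *$H^i(Y_\emptyset)=0$ for all $i\ge1$.*

(2) *$G$ is torsion-free, and $\Omega_v$ is infinite for every $v\notin S$.*

(3) *$\mathfrak p$ does not split completely in $L$.*

(4) *For each $v\notin S\cup\{\mathfrak p\}$ there are infinitely many primes $r$ of $K$ such that $r$ does not split completely in $L$, and $v$ is inert in a cyclic extension of $K$ of degree $p$ unramified outside $r$.*

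*Proof.* We first arrange (3), (4), the hypothesis of Lemma 3.2, and the cup product conditions of Theorem 3.1 for the cohomology of $Y$.

*The case of odd $p$*, following [L]. For a prime $q\equiv1\pmod p$, let $\chi_q$ be a nonzero $\mathbb F_p$-valued character of conductor $q$. Choose $S=\{q_1,\dots,q_4\}$, with characters $\chi_1,\dots,\chi_4$, so that $\chi_1(p)\ne0$ and, for $j\ne k$,
$$\chi_j(q_k)\ne0\iff k\equiv j+1\pmod 4.$$
The primes can be chosen successively by Chebotarev's theorem. Indeed, the conditions on a new prime prescribe its Frobenius in cyclic extensions of $\mathbb Q$ of degree $p$ and in fields $\mathbb Q(\zeta_p,a^{1/p})$ with $a$ prime. These two families are independent over $\mathbb Q(\zeta_p)$, because $\operatorname{Gal}(\mathbb Q(\zeta_p)/\mathbb Q)$ acts on their groups by different characters. In the same way there are infinitely many $r\equiv1\pmod p$ with $\chi_1(r)\ne0$ and $\chi_r(v)\ne0$. This gives (3) and (4).

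Lemma 3.2 applies, since $\mathbb Z^\times/p=0$. The $\chi_j$ form a basis of $H^1(Y)$. The class $\chi_j\cup\chi_{j+1}$ is nonzero at $q_{j+1}$ and zero at the other primes of $S$, while $\chi_1\cup\chi_3=0$. Take $V=\langle\chi_1,\chi_3\rangle$ and $U=\langle\chi_2,\chi_4\rangle$.

*The case $p=2$.* The quadratic residue symbol is symmetric on Gaussian primes congruent to $1$ modulo $2$, and every invertible residue class of $\mathbb Z[i]$ contains infinitely many primes. So we can choose distinct primes $\pi_j\equiv3+2i\pmod 4$, indexed by $j\in\mathbb Z/8$, such that
$$\pi_1\equiv5\pi_0\pmod{(1+i)^5},\qquad \Bigl(\frac{\pi_j}{\pi_k}\Bigr)=-1\iff j-k=\pm1 .$$
Let $S$ consist of these primes. As $N\pi_j\equiv5\pmod 8$, the unit $i$ is not a square modulo $\pi_j$, and Lemma 3.2 applies.

For odd $a\in\mathbb Z[i]$, the extension $K(\sqrt a)$ is unramified at $\mathfrak p$ exactly when $a\equiv\pm1\pmod4$. Hence $H^1(Y)$ consists of the classes of products of an even number of the $\pi_j$. We identify it with the space $W\subset\mathbb F_2^8$ of vectors of even weight. By Lemma 3.2, $H^2(Y)$ also embeds in $W$. Since $-1$ is a square in $K$, the formula for the tame Hilbert symbol gives
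$$a\cup b=\sum_{j-k=\pm1}a_jb_k\,(e_j+e_k).$$
Let $V\subset W$ be the space of vectors supported on the even indices, and let $U$ be any complement. Then $V\cup V=0$, and
$$(e_0+e_6)\cup(e_1+e_3)=e_0+e_1 .$$
The symmetries $j\mapsto\pm j+2m$ preserve $V$, so every $e_j+e_{j+1}$ lies in $V\cup W=V\cup U$. These vectors span $W$.

The completion of $K(\sqrt{\pi_0\pi_1})$ at $\mathfrak p$ is $\mathbb Q_2(i,\sqrt5)$, which gives (3). For (4), take a prime element $r\equiv1\pmod4$ which is a nonresidue modulo $v$ and $\pi_0$ and a residue modulo $\pi_1$. Then $v$ is inert in $K(\sqrt r)$, and $r$ is inert in $K(\sqrt{\pi_0\pi_1})$.

*Conclusion, for all $p$.* We have $H^1(G)=H^1(Y)$. The injection $H^2(G)\to H^2(Y)$ is onto, because cup products span the target. By Theorem 3.1, $G$ has cohomological dimension $2$. So it is torsion-free and has no open procyclic subgroup, which proves (2).

We have $H^1(Y_\emptyset)=0$ by maximality of $L$. The direct image of $\mathbb F_p$ under a finite Galois $p$-cover is an iterated extension of constant sheaves $\mathbb F_p$. Hence $H^i(Y_\emptyset)=0$ for $i\geq3$. The Hochschild–Serre sequence
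$$H^2(G)\xrightarrow{\ \sim\ }H^2(Y)\to H^2(Y_\emptyset)^G\to H^3(G)=0$$
shows that $H^2(Y_\emptyset)$ has no nonzero invariants. As $G$ is pro-$p$, it vanishes. □

We fix such a set $S$ from now on.

## 4. Breaking up an extension

**Definition 4.1.** A region $B$ is *acyclic* if $H^i(Y_B)=0$ for all $i\ge1$. A region $J$ is *free over $B$* if it is disjoint from $B$ and every place of $L_B$ above $J$ has infinite residue field.

The empty region is acyclic. If $v\notin S$ does not split completely in $L$, then its decomposition groups are infinite, because $G$ is torsion-free. So a region in $\Omega_v$ is then free over every region disjoint from it.

The next statement is a form of the arithmetic Riemann existence theorem (compare [NSW, X §5] and [Sch]). We need it for sets of places which are not $G$-stable.

**Proposition 4.2.** *Let $B$ be acyclic and let $J$ be free over $B$. For a region $J'\subseteq J$, put $\Phi_{J'}=\operatorname{Gal}(L_{B\cup J'}/L_B)$.*

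(1) *$\Phi_J$ is a free pro-$p$ group.*

(2) *If $J=J_1\sqcup\dots\sqcup J_m$ is a partition into regions, then $H^1(\Phi_J)=\bigoplus_iH^1(\Phi_{J_i})$.*

(3) *$B\cup J$ is acyclic.*

*Proof.* Let $Z$ be the complement in $Y_B$ of the points above $J$. Then $\Phi_J$ is the maximal pro-$p$ quotient of $\pi_1(Z)$.

Let $E$ run over the number fields in $L_B$ which contain a fixed layer of $L$ over which $B$ and $J$ are defined. Each $L_B/E$ is Galois. The cohomology $H^i_J(Y_B)$ with supports above $J$ is the direct limit of the groups $\bigoplus_wH^i_w$, where $w$ runs over the primes of $E$ corresponding to $J$. The local groups $H^i_w$ vanish for $i\ne2,3$, and $H^3_w=H^2(E_w)$. Restriction to a local extension of degree divisible by $p$ kills $H^2(E_w)$. Since $J$ is free over $B$, it follows that $H^3_J(Y_B)=0$.

As $B$ is acyclic, excision now gives
$$H^1(Z)\simeq H^2_J(Y_B),\qquad H^i(Z)=0\quad(i\ge2).$$
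The group $H^2(\Phi_J)$ injects into $H^2(Z)$, which proves (1). Cohomology with supports is additive over disjoint closed sets, which proves (2). By the dévissage used in section 3, finite Galois $p$-covers of $Z$ have no cohomology in degrees $\ge2$. Their limit $Y_{B\cup J}$ also has $H^1=0$, which proves (3). □

For $I\subseteq\{1,\dots,m\}$ write $J_I=\bigcup_{i\in I}J_i$. The point of the next result is that $c$ does not depend on the partition. Its group-theoretic content is close to Higman's lemma on commutators in free products [N, Chapter 3].

**Proposition 4.3.** *In the situation of Proposition 4.2(2), let $M/L_B$ be a Galois subextension of $L_{B\cup J}$ of degree at most $c$. Then there are Galois extensions $M_I/L_B$, for $|I|\le c$, whose compositum contains $M$, and such that*
$$M_I\subseteq L_{B\cup J_I},\qquad [M_I:L_B]\le c .$$

*Proof.* Put $\Phi=\Phi_J$, and let $N_i$ be the closed normal subgroup generated by the inertia groups above $J_i$. The quotient $\Phi/N_i=\Phi_{J-J_i}$ is free, so the sequence
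$$0\to H^1(\Phi/N_i)\to H^1(\Phi)\to H^1(N_i)^\Phi\to0$$
is exact. With Proposition 4.2(2), this shows that $H^1(\Phi)\to\bigoplus_iH^1(N_i)^\Phi$ is an isomorphism. Dually,
$$\prod_i N_i/N_i^p[N_i,\Phi]\simeq\Phi/\Phi^p[\Phi,\Phi].$$
Choose $X_i\subset N_i$, converging to $1$, which lifts a topological basis of the $i$th factor. Then $X_i$ generates $N_i$ as a closed normal subgroup, and $\bigsqcup X_i$ is a basis of the free group $\Phi$ [NSW, III §9].

Let $\rho:\Phi\to P=\operatorname{Gal}(M/L_B)$ be the projection, and let $\mathfrak a$ be the augmentation ideal of $\mathbb F_p[P]$. It is nilpotent of dimension less than $c$, so $\mathfrak a^c=0$. In the polynomial ring $\mathbb F_p[P][t_1,\dots,t_m]$, let $\mathfrak n$ consist of the polynomials without constant term whose coefficients in total degree $j$ lie in $\mathfrak a^j$. Then $1+\mathfrak n$ is a finite $p$-group, and its elements have degree less than $c$. Define
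$$\tilde\rho:\Phi\to1+\mathfrak n,\qquad \tilde\rho(x)=1+t_i\bigl(\rho(x)-1\bigr)\quad(x\in X_i).$$

Let $\rho_I$ be the homomorphism obtained by setting $t_i=1$ for $i\in I$ and $t_i=0$ otherwise. It sends $x\in X_i$ to $\rho(x)$ if $i\in I$, and to $1$ if not. So $\rho_I$ takes values in $P$ and kills $N_i$ for $i\notin I$. Let $M_I$ be the fixed field of its kernel. It lies in $L_{B\cup J_I}$ and has degree at most $c$.

For $g\in\Phi$, group the monomials of $\tilde\rho(g)-1$ according to the set of variables occurring in them. This gives elements $a_{I'}\in\mathbb F_p[P]$ such that
$$\rho_I(g)-1=\sum_{I'\subseteq I,\ |I'|\le c}a_{I'}\qquad\text{for every } I.$$
If $\rho_I(g)=1$ whenever $|I|\le c$, then all $a_{I'}$ vanish, by induction on $|I'|$. Taking $I=\{1,\dots,m\}$ gives $\rho(g)=1$. Thus $M$ lies in the compositum of the $M_I$. □

## 5. Moving the pieces

We need a small set which contains a translate of every short list of cells. For a finite group acting on itself, these are the universal sets studied by Alon, Bukh and Sudakov [ABS]. A random choice is enough here.

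**Lemma 5.1.** *Let a pro-$p$ group $\Gamma$ act continuously on a profinite space with finitely many orbits, all infinite. Let $k\ge1$ and $0<\delta<1$. There are a finite $\Gamma$-stable partition into open and closed cells, each contained in an orbit, and a union $D$ of cells, such that:*

(1) *$D$ has measure at most $\delta$ in each orbit, for the invariant probability measure;*

(2) *every union of at most $k$ cells has a $\Gamma$-translate contained in $D$.*

*Proof.* Write the orbits as $\Gamma/\Gamma_1,\dots,\Gamma/\Gamma_s$, and let $n$ be a large power of $p$. Each $\Gamma_j$ has infinite index in a pro-$p$ group, so it lies in an open subgroup of index exactly $n$. The cosets of that subgroup divide the $j$th orbit into $n$ cells.

Put each cell in $D$ independently with probability $\delta/2$. Then (1) holds with probability tending to $1$ as $n\to\infty$.

Let $A$ be a nonempty union of at most $k$ cells. A Haar-random translate of $A$ meets a given translate with probability at most $k^2/n$. So $A$ has at least $n/k^2$ pairwise disjoint translates, and the events that these lie in $D$ are independent. The probability that (2) fails is therefore at most
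$$(sn)^k\bigl(1-(\delta/2)^k\bigr)^{n/k^2},$$
which tends to $0$. □

## 6. The maximal $p$-extension as a normal closure

**Theorem 6.1.** *Let $M/K$ be a finite $p$-extension and let $\varepsilon>0$. There is a finite extension $E/K$ inside $\mathbb Q(p)$, with $\operatorname{ex}(E)<\varepsilon$, whose normal closure over $K$ contains $M$.*

*Proof.* Let $T$ be the set of primes outside $S\cup\{\mathfrak p\}$ which ramify in $M$. For each $v\in T$ choose a prime $r\notin S\cup T\cup\{\mathfrak p\}$ as in Proposition 3.3(4), and let $R$ be the set of these primes. Put
$$A=\Omega_{\mathfrak p}\cup\Omega_R .$$
This region is $G$-stable and free over $\emptyset$. By Proposition 4.2, every region $U\subseteq A$ is acyclic, and $\operatorname{Gal}(L_U/L)$ is free.

The primes of $T$ may split completely in $L$. The set $R$ serves to deal with this.

**Claim.** *Given a finite partition of $\Omega_R$ into regions, every $w\in\Omega_T$ has an open and closed neighbourhood which is free over one of the parts.*

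*Proof of Claim.* Let $w$ lie above $v$. We may assume that $v$ splits completely in $L$, since otherwise $\Omega_v$ is free over every part. Let $\chi$ be a character of $K$ of order $p$, unramified outside $R$, with $\chi(\operatorname{Frob}_v)\ne0$. By Proposition 4.2(2), its restriction to $L$ is a sum of characters $\chi_u\in H^1(\operatorname{Gal}(L_u/L))$, where $u$ runs over the parts. As $v$ splits completely, some $\chi_u$ is nonzero on $\operatorname{Frob}_w$.

The character $\chi_u$ is defined over a finite layer of $L$, so it is also nonzero on $\operatorname{Frob}_{w'}$ for all $w'$ near $w$. These Frobenius elements are nontrivial in the free group $\operatorname{Gal}(L_u/L)$. They therefore have infinite order, which proves the claim.

In particular, $\Omega_T$ is free over $A$. We now shrink the ramification in two steps, using parameters $\delta,\delta'\in(0,1)$.

*Step 1: the primes of $T$.* If $T=\emptyset$, put $U=J=\emptyset$ and $M_1=M$. Otherwise let $c=[M:K]$, and apply Lemma 5.1 to $G$ acting on $\Omega_T\cup\Omega_R$, with parameters $2c$ and $\delta$. We obtain cells and a region $D$. By the claim and compactness, there is a partition into regions
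$$\Omega_T=J_1\sqcup\dots\sqcup J_m$$
such that each $J_i$ lies in a cell and is free over a cell $u_i\subseteq\Omega_R$.

By Proposition 4.3, applied to $ML_A/L_A$, the field $M$ lies in the compositum of the fields $L_{A\cup J_I}$ with $|I|\le c$. For each such $I$, choose $g_I\in G$ which carries $\bigcup_{i\in I}(J_i\cup u_i)$ into $D$. Put
$$J=\bigcup_Ig_IJ_I,\qquad U=D\cap\Omega_R .$$
Then $J$ is free over $U$, because for $i\in I$ the region $g_IJ_i$ is free over $g_Iu_i\subseteq U$. Since $A$ is $G$-stable, each $L_{A\cup J_I}$ is conjugate over $K$ to a subfield of $L_{A\cup J}$. Hence there is a finite extension $M_1/K$ inside $L_{A\cup J}$ whose normal closure contains $M$.

*Step 2: the prime $\mathfrak p$ and the primes of $R$.* Put $B=U\cup J$ and $A'=A-U$, so that $A\cup J=B\cup A'$. The region $B$ is acyclic by Proposition 4.2(3), and it has measure at most $\delta$ in each $\Omega_v$. It contains no place above $\mathfrak p$, so $L_B/K$ is unramified at $\mathfrak p$. The region $A'$ is free over $B$.

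Let $c'$ be the degree of the Galois closure of $M_1L_B$ over $L_B$. Let $\Gamma\subseteq G$ be the open subgroup which stabilizes both $U$ and $J$. It acts on $A'$ with finitely many orbits, all infinite. Lemma 5.1, with parameters $c'$ and $\delta'$, gives cells $A_1,\dots,A_{m'}$ and a region $D'\subseteq A'$ of measure at most $\delta'$ in each $\Omega_v$.

By Proposition 4.3, $M_1$ lies in a compositum of fields $M_I\subseteq L_{B\cup A_I}$, with $|I|\le c'$, each Galois of degree at most $c'$ over $L_B$. Choose $\sigma_I\in\operatorname{Gal}(\mathbb Q(p)/K)$ whose image lies in $\Gamma$ and carries $A_I$ into $D'$. Let $\mathcal E$ be the compositum of the fields $\sigma_IM_I$. Then
$$\mathcal E\subseteq L_{B\cup D'},$$
and the normal closure of $\mathcal E/K$ contains $M_1$, hence $M$. Choose a finite subextension $E/K$ of $\mathcal E$ whose normal closure still contains $M$.

*Step 3: the excess of $E$.* Each $\sigma_I$ preserves $L_B$, so $\sigma_IM_I$ is Galois of degree at most $c'$ over $L_B$. By Proposition 2.2(3), it has depth at most $2c'+1$ at every place above $\mathfrak p$. The same is then true of the compositum $\mathcal E$.

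Let $v\notin S$, and let $\iota:\mathbb Q(p)\to\overline K_v$ be a $K$-embedding. If the place of $L$ induced by $\iota$ is outside $B\cup D'$, then $d(\iota(E)K_v)=0$. Otherwise Proposition 2.2 bounds this number by $1$ if $v\in T\cup R$, and by $2c'+2$ if $v=\mathfrak p$. Integrating, we find
$$\operatorname{ex}(E)\le(\delta+\delta')\sum_{v\in T\cup R}\log Nv+\delta'(2c'+2)\log p .$$
The sets $T$ and $R$ do not depend on $\delta$ or $\delta'$, and $c'$ does not depend on $\delta'$. Choosing first $\delta$ and then $\delta'$ small enough gives $\operatorname{ex}(E)<\varepsilon$. □

**Theorem 6.2.** *For every prime $p$, there is a good field whose normal closure over $\mathbb Q$ is $\mathbb Q(p)$. More precisely, for every $\varepsilon>0$ there is such a field $\mathcal F\supseteq K$ in which every finite extension $E$ of $K$ satisfies $\operatorname{ex}(E)<\varepsilon$, and hence*
$$\operatorname{rd}_E\le \operatorname{rd}_K\Bigl(e^{\varepsilon}\prod_{v\in S}Nv\Bigr)^{1/[K:\mathbb Q]}.$$

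*Proof.* List the finite $p$-extensions of $K$. For the $j$th one, $j\geq1$, Theorem 6.1 gives a field $E_j$ of excess less than $2^{-j}\varepsilon$ whose normal closure contains it. Let $\mathcal F\subseteq\mathbb Q(p)$ be the compositum of the $E_j$. Its normal closure is $\mathbb Q(p)$. The bounds follow from subadditivity of the excess and from (1). □

*Remark 6.3.* For $p=2$, we obtain a single good field such that every number constructible by ruler and compass is a polynomial, with rational coefficients, in conjugates of its elements.

**Part 3. The classification and an application to heights**

## 7. An obstruction for groups which are not nilpotent

A bound on the root discriminant says that inertia at a large prime moves few embeddings. Proportions of moved points also appear in the height estimates of Chen and of [JT]. We combine them with an argument going back to Bochert (see [DM, §3.3]). Write $\operatorname{supp}g$ for the set of points moved by $g$.

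**Lemma 7.1.** *Let a finite group act transitively on a set $X$. Suppose that $\tau$ moves fewer than a third of the points and that $g$ acts nontrivially. Then $|\operatorname{supp}[g,\tau']|<|\operatorname{supp}g|$ for some conjugate $\tau'$ of $\tau$.*

*Proof.* Put $\Delta=\operatorname{supp}g\cap\operatorname{supp}\tau'$. By transitivity, the average of $|\Delta|$ over all conjugates $\tau'$ is $|\operatorname{supp}g|\,|\operatorname{supp}\tau|/|X|$. So $3|\Delta|<|\operatorname{supp}g|$ for some $\tau'$. The commutator $g\tau'g^{-1}\tau'^{-1}$ fixes every point outside $\Delta\cup g\Delta\cup\tau'\Delta$. □

**Theorem 7.2.** *Let $M/\mathbb Q$ be a finite Galois extension contained in a compositum of normal closures of number fields of root discriminant at most $C$. Let $\tau\in\operatorname{Gal}(M/\mathbb Q)$ lie in an inertia group at a prime $q>C^6$. Then $\tau$ commutes with a nontrivial element of every nontrivial normal subgroup $N$ of $\operatorname{Gal}(M/\mathbb Q)$.*

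*Proof.* Choose fields $E_1,\dots,E_s$ of root discriminant at most $C$ such that the compositum $M'$ of their normal closures contains $M$. Lift $\tau$ to an inertia group $I$ at $q$ in $\operatorname{Gal}(M'/\mathbb Q)$. Let $X_j$ be the set of embeddings of $E_j$ in $M'$.

The exponent of $q$ in $\operatorname{disc}_{E_j}$ is at least $\sum_{w\mid q}(e_w-1)f_w$. This sum is $|X_j|$ minus the number of orbits of $I$, so it is at least half the number of points moved by $\tau$. Thus $\tau$ moves a proportion at most
$$\frac{2\log C}{\log q}<\frac13$$
of each $X_j$.

Choose $g_0\in\operatorname{Gal}(M'/\mathbb Q)$ whose image lies in $N-\{1\}$. By Lemma 7.1, successive commutators $g_{k+1}=[g_k,\tau_k]$ with suitable conjugates $\tau_k$ of $\tau$ eventually act trivially on $X_1$. All further commutators also act trivially there. Treating $X_2,\dots,X_s$ in turn, we arrive at the identity.

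The images of all the $g_k$ lie in $N$. The last nontrivial image commutes with a conjugate of $\tau$. Since $N$ is normal, the result follows. □

For a class $\mathcal C$ of finite groups, let $\mathbb Q(\mathcal C)$ be the compositum of all Galois extensions of $\mathbb Q$ with group in $\mathcal C$.

**Theorem 7.3.** *Let $\mathcal C$ be closed under subgroups and quotients, and suppose that the orders of its members involve only finitely many primes. Then $\mathbb Q(\mathcal C)$ lies in the normal closure of a good field if and only if every group in $\mathcal C$ is nilpotent.*

*Proof.* If all the groups are nilpotent, then $\mathbb Q(\mathcal C)$ lies in a finite compositum of fields $\mathbb Q(p)$. A finite compositum of good fields is good, since $\operatorname{rd}_{EE'}\le\operatorname{rd}_E\operatorname{rd}_{E'}$. So Theorem 6.2 gives the result.

Conversely, suppose that $\mathcal C$ contains a group which is not nilpotent, and take one of least order. All its proper subgroups and quotients are nilpotent. By the structure theorem for minimal non-nilpotent groups [Hu, III.5.2], it is $V\rtimes\mathbb Z/r$. Here $r$ is prime, and $V$ is a nontrivial irreducible $\mathbb F_\ell[\mathbb Z/r]$-module for a prime $\ell\neq r$.

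Let $q\equiv1\pmod r$ be prime, and consider the subfield of degree $r$ of $\mathbb Q(\zeta_q)$. Split embedding problems with abelian kernel over $\mathbb Q$ have proper solutions [FJ, §16.4]. So this field is the fixed field of $V$ in an extension $M_q/\mathbb Q$ with group $V\rtimes\mathbb Z/r$. Some inertia element at $q$ maps to a generator of $\mathbb Z/r$, and it commutes with no nontrivial element of $V$. As $q$ can be arbitrarily large, Theorem 7.2 shows that no normal closure of a good field contains all the $M_q$. □

The second half of the proof does not use the hypothesis on primes. Taking the group $S_3$ in it gives the following.

**Corollary 7.4.** *The normal closure of a good field never contains all cubic fields. In particular, it is never $\overline{\mathbb Q}$. The compositum of all number fields of degree at most $d$ lies in such a normal closure if and only if $d\le2$.*

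## 8. The Galois–Lehmer conjecture

We recall the setting of [JT]. Let $w$ be a place of a number field $E$ above a prime $\ell$. Normalize its valuation $\nu_w$ by $\nu_w(\ell)=\log\ell$, and let $\mathfrak D_E$ be the different of $E/\mathbb Q$. For an integer $N\ge1$, the truncated different is
$$\mathrm{td}_N(E)=\sum_w\frac{[E_w:\mathbb Q_\ell]}{[E:\mathbb Q]}\max\bigl(0,\ \nu_w(\mathfrak D_E)-\nu_w(N)\bigr).$$

Fix $N$ and $0\le\varepsilon<\kappa/3$, where $\kappa=0.2157\ldots$ is the constant of [JT, Theorem 1.2]. Let $\mathcal H$ be the compositum of the normal closures of a family of fields with $\mathrm{td}_N\le\varepsilon$. For $x\in\overline{\mathbb Q}^\times$ of infinite order, let $h(x)$ be its Weil height and $n(x)$ the least degree of a positive power of $x$. The Galois–Lehmer conjecture [JT, §1.7] predicts that
$$[\mathbb Q(x):\mathbb Q]\,h(x)\ge c(N,\varepsilon,b)\,n(x)\qquad\text{whenever }[\mathcal H(x):\mathcal H]\le b,$$
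with $c(N,\varepsilon,b)>0$.

**Corollary 8.1.** *For every prime $p$ there is an integer $N$ such that, for every $\varepsilon>0$, the field $\mathbb Q(p)$ is a compositum of normal closures of number fields with $\mathrm{td}_N\le\varepsilon$.*

*Consequently, the Galois–Lehmer conjecture implies that $h(x)\ge c(p)>0$ for every $x\in\mathbb Q(p)^\times$ of infinite order with $n(x)=[\mathbb Q(x):\mathbb Q]$.*

*Proof.* Let $N$ be the product of $p$ and the rational primes below $S$. Let $E/K$ be a finite subextension of the field $\mathcal F$ of Theorem 6.2. The integer $N$ absorbs both the different of $K$, which divides $p$, and the tame different of $E/K$ above $S$. Hence
$$\mathrm{td}_N(E)\le\operatorname{ex}(E)/[K:\mathbb Q]<\varepsilon.$$
The normal closures of these fields $E$ generate $\mathbb Q(p)$. □

Thus, for this $N$, the ramification hypothesis of the conjecture excludes no $p$-extension. A proof of the conjecture must treat, for instance, all constructible numbers.

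Our bound in Theorem 6.2 grows with $p$, since every prime of $S$ has norm congruent to $1$ modulo $p$. The method therefore does not treat infinitely many $p$ at once, while Theorem 7.2 gives no obstruction for nilpotent groups.

**Question 8.2.** Is there a good field whose normal closure contains all roots of unity?
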